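\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{dfe}{Definition}[section]
\newtheorem{lem}[dfe]{Lemma}
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}

\title{A Leonard theorem in arbitrary rank:\\
from multivariate $P$- and $Q$-polynomiality\\ to Macdonald--Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leonard's theorem says that the eigenmatrix of a $P$- and $Q$-polynomial association scheme is given by $q$-Racah polynomials or their limits.
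We prove a counterpart for the generic family in higher rank.
We consider arrays on $\N^\ell\times\N^\ell$ that are $\ell$-variate $P$- and $Q$-polynomial in the sense of Bannai, Kurihara, Zhao and Zhu and whose recurrences have bounded range.
No symmetry group and no shape of the recurrences is prescribed.
We show that an irreducible array of $q$-Racah type determines an irreducible Weyl group of rank $\ell$.
For $\ell\neq 3$, the index set is a Weyl chamber and the array is given by Macdonald--Koornwinder polynomials.
For $\ell=3$ there is only one other possible index set, the cone of ordered side lengths of triangles.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The classification of $P$- and $Q$-polynomial association schemes begins with Leonard's theorem~\cite{Leonard}; see also Bannai--Ito~\cite{BI} and Terwilliger~\cite{Ter}.
It states that two mutually dual families of polynomials with three-term recurrences are $q$-Racah (Askey--Wilson) polynomials or limits of them.
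Bernard, Cramp\'e, Poulain d'Andecy, Vinet and Zaimi~\cite{bi} defined bivariate $P$- and $Q$-polynomial schemes, and Bannai, Kurihara, Zhao and Zhu~\cite{BKZZ} extended the definition to any number of variables and any monomial order.
The last section of~\cite{BKZZ} raises the relation of this notion to root systems and to multivariate $q$-Racah polynomials.
Further examples and structural results have followed~\cite{HK,Kur,Zhu}.
A basic question is what replaces Leonard's theorem.

Two kinds of multivariate Askey--Wilson polynomials with a duality are well known.
Those of Gasper--Rahman~\cite{GR} are nested products of univariate polynomials; their duality is due to Iliev~\cite{Iliev}.
Those of Macdonald~\cite{Mac1} and Koornwinder~\cite{Koo} are attached to root systems; their general duality theorem is due to Cherednik~\cite{Che}, van Diejen~\cite{vD} and Sahi~\cite{Sahi}.
In the converse direction, Iliev--Terwilliger~\cite{IT} proposed to classify higher rank Leonard pairs whose recurrences follow a root system of type $A$, and Cramp\'e--Zaimi~\cite{CZ} studied a factorized class in rank two.
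Oshima--Sekiguchi~\cite{OS} studied commuting differential operators invariant under a given Weyl group.
In these works the root system is part of the hypotheses.
Here it is part of the conclusion.

We work with the arrays that the definition of~\cite{BKZZ} gives when both index domains are $\N^\ell$ and the recurrences have bounded range.
We call them \emph{Leonard systems}.
Their eigenvalues are eventually exponential polynomials in the indices (Proposition~\ref{prop:exp}).
We treat the generic case, which in rank one reads $\theta_i=a+bq^i+cq^{-i}$ with $bc\ne0$ and $q>0$, and call it $q$-Racah type.
An irreducibility condition removes direct and nested products.
Our main result, Theorem~\ref{thm:main}, has two parts.

\begin{enumerate}[label=$(\roman*)$]
\item An irreducible Leonard system of $q$-Racah type and rank $\ell$ determines an irreducible Weyl group $W$ of rank $\ell$. Its columns span the $W$-invariant Laurent polynomials on a torus.
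\item If $\ell\neq3$, then $\N^\ell$ is the set of dominant weights and the system is given by Macdonald--Koornwinder polynomials. The same holds for $\ell=3$, unless $W$ has type $B_3$ and $\N^3$ spans one explicit half of the Weyl chamber.
\end{enumerate}

The converse holds for generic parameters by the duality theorem.
Thus for $\ell\ne3$ duality characterizes the Macdonald--Koornwinder polynomials, and the Cartan--Killing list, including $E_6,E_7,E_8,F_4$ and $G_2$, comes out of the $P$- and $Q$-polynomial axioms.
Like Leonard's theorem, this is a statement about parameters.
We do not treat finite domains or the limiting types, and we do not classify the exceptional case in rank three.

Section~\ref{sec:def} contains the definitions and the main theorem.
In Section~\ref{sec:weyl} we construct $W$ as a Galois group and study the coefficients of the recurrences.
In Section~\ref{sec:chamber} we compare their zeros with their poles and show that the index set is a Weyl chamber.
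Section~\ref{sec:ident} identifies the polynomials, and Section~\ref{sec:comments} lists what remains open.

Several ideas are adapted from other subjects.
Proposition~\ref{prop:exp} is a discrete form of the ad-condition of Duistermaat--Gr\"unbaum~\cite{DG}.
Difference operators that preserve a ring of invariants appear in the Galois orders of Futorny--Ovsienko~\cite{FO} and in the residue construction of Ginzburg--Kapranov--Vasserot~\cite{GKV}.
Our count of zeros against poles was suggested by the monopole operators of Coulomb branches~\cite{BFN}, and our treatment of walls by Luna's colors~\cite{Luna}.
No result of these five papers is used in the proofs.

\section{Definition of multivariate Leonard systems}
\label{sec:def}

\subsection{From association schemes to Leonard systems}

Let $\N=\{0,1,2,\ldots\}$, and write $o$ and $\epsilon_1,\ldots,\epsilon_\ell$ for the zero vector and the unit vectors of $\N^\ell$.
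For a commutative association scheme with eigenmatrices $P,Q$, valencies $k_\alpha$ and multiplicities $m_\beta$, put
\[
U(\alpha,\beta)=P_\alpha(\beta)/k_\alpha=\overline{Q_\beta(\alpha)}/m_\beta .
\]
If the scheme is $\ell$-variate $P$- and $Q$-polynomial in the sense of~\cite{BKZZ}, then row $\alpha$ of $U$ is a polynomial of multidegree $\alpha$ in the rows $\epsilon_1,\ldots,\epsilon_\ell$, and the same holds for columns.
Products of rows are expanded by rescaled intersection numbers, and products of columns by rescaled Krein numbers.
We keep these properties and take both domains to be $\N^\ell$.

\begin{dfe}
\label{df:LS}
Let $U\colon\N^\ell\times\N^\ell\to\C$. Put $\varphi_\alpha=U(\alpha,\cdot)$, $\psi_\beta=U(\cdot,\beta)$, $x_i=\varphi_{\epsilon_i}$ and $y_i=\psi_{\epsilon_i}$.
We call $U$ a \emph{Leonard system of rank $\ell$} if the following conditions hold.
\begin{enumerate}[label=$(\mathrm{L}\arabic*)$]
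\item $\varphi_o=1$, the functions $x_1,\ldots,x_\ell$ are algebraically independent, and, for some monomial order, each $\varphi_\alpha$ is a polynomial in them of multidegree $\alpha$. The same holds for the $\psi_\beta$ and the $y_i$, with a possibly different order.
\item There are involutive permutations of the coordinates, $\alpha\mapsto\alpha'$ and $\beta\mapsto\beta'$, such that $U(\alpha',\beta)=U(\alpha,\beta')$.
\item There is a finite set $S\subset\Z^\ell$ such that $x_i\varphi_\alpha$ is a linear combination of the $\varphi_{\alpha+\mu}$ with $\mu\in S$, and $y_i\psi_\beta$ is a linear combination of the $\psi_{\beta+\mu}$ with $\mu\in S$, for all $i,\alpha,\beta$.
\end{enumerate}
\end{dfe}

Condition (L2) corresponds to transposition of relations. It holds trivially in the symmetric case, where both permutations are the identity.
Condition (L3) replaces the three-term recurrences.
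We need neither positivity nor orthogonality.

Put $A=\C[x_1,\ldots,x_\ell]$ and $B=\C[y_1,\ldots,y_\ell]$.
These algebras have the bases $\{\varphi_\alpha\}$ and $\{\psi_\beta\}$.
Since distinct rows are different functions, $y=(y_1,\ldots,y_\ell)$ is injective on $\N^\ell$. Likewise $x$ is injective.
For $f\in A$, iterating (L3) gives
\[
f\varphi_\alpha=\sum_\mu p^f_\mu(\alpha)\,\varphi_{\alpha+\mu},
\]
where $\mu$ runs over a finite set depending only on $f$, and $p^f_\mu(\alpha)=0$ if $\alpha+\mu\notin\N^\ell$.
Evaluating at $\beta$, we obtain commuting difference operators on $B$:
\begin{equation}
\label{eq:Df}
(D_fc)(\alpha):=\sum_\mu p^f_\mu(\alpha)\,c(\alpha+\mu),\qquad D_f\psi_\beta=f(\beta)\psi_\beta .
\end{equation}

\begin{lem}
\label{lem:order}
Each of the two monomial orders may be replaced by the order defined by a linear form with positive coefficients that are linearly independent over $\Q$.
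\end{lem}

\begin{proof}
Extend the order to $\Z^\ell$.
The $\epsilon_i$, and the vectors $\epsilon_i-\mu\neq o$ with $p^{x_i}_\mu\not\equiv0$, are finitely many positive elements.
So some linear form $\omega$ of the stated kind is positive on all of them.
By induction, the monomial $x^\alpha$ is a nonzero multiple of $\varphi_\alpha$ plus a combination of the $\varphi_\gamma$ with $\omega(\gamma)<\omega(\alpha)$.
There are finitely many such $\gamma$, so this triangular system can be inverted.
\end{proof}

From now on we use such forms, $\omega$ for $A$ and $\omega^*$ for $B$.

\subsection{Systems of $q$-Racah type}

\begin{pro}
\label{prop:exp}
Each $c\in B$ satisfies, in each variable $\alpha_i$, a nontrivial linear recurrence with constant coefficients.
Hence $c$ is an exponential polynomial on the set where all $\alpha_i$ are large. The same holds for $A$.
\end{pro}

\begin{proof}
Let $D^*$ be the operator on $A$ with $D^*\varphi_\alpha=c(\alpha)\varphi_\alpha$.
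By the dual of \eqref{eq:Df}, it is a difference operator in $\beta$, say with $N$ shifts.
For any $f_0,\ldots,f_N\in A$, the matrix $\bigl(D^*(x_i^kf_j)\bigr)_{0\le k,j\le N}$ therefore has rank at most $N$ at every $\beta$.
As $A$ is a domain, there are $h_0,\ldots,h_N\in A$, not all zero, with $\sum_kh_kD^*(x_i^kf)=0$ for all $f\in A$.

Take $f=x^\alpha$, and note that $D^*x^\gamma=c(\gamma)x^\gamma+\text{lower terms}$.
Comparing the highest terms gives $\sum_k u_k\,c(\alpha+k\epsilon_i)=0$.
Here $k$ runs over the indices for which $h_kx_i^k$ has the largest multidegree, and $u_k$ is the leading coefficient of $h_k$.
\end{proof}

Put $V=\R^\ell$.
An \emph{exponential sum} is a finite sum $\sum_\chi u_\chi e^{\chi(\alpha)}$ with $\chi\in V^*$ and $u_\chi\in\C\setminus\{0\}$.
The linear forms $\chi$ are its \emph{exponents}.

\begin{dfe}
\label{df:type}
A Leonard system has \emph{$q$-Racah type} if the $x_i$ and $y_i$ are exponential sums on $\N^\ell$, and, for each $i$, the exponents of $\varphi_{\epsilon_i'}$ are the negatives of those of $\varphi_{\epsilon_i}$, and the exponents of $\psi_{\epsilon_i'}$ are the negatives of those of $\psi_{\epsilon_i}$.
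Such a system is \emph{irreducible} if the exponents of every nonconstant element of $B$ span $V^*$.
\end{dfe}

Irreducibility says that no nonconstant element of $B$ is a function of fewer than $\ell$ linear forms.
It fails for direct products. It also fails for the Gasper--Rahman polynomials with $\ell\ge2$, where each generating eigenvalue depends on a single linear form in the indices.

\subsection{Macdonald--Koornwinder operators and the main theorem}
\label{sec:MK}

Let $W\subset GL(V)$ be an irreducible Weyl group, including $A_1=B_1$.
Suppose that it preserves lattices $\Lambda\subset V$ and $\Xi\subset V^*$.
Let $\T=\Hom(\Xi,\C^\times)$, with characters $z^\chi$ for $\chi\in\Xi$.
For $v\in V$, let $e^v\in\T$ be the point at which $z^\chi=e^{\chi(v)}$.
We write $F_\mu(z)=(T_\mu F)(z)=F(ze^\mu)$ and $m_\chi=\sum_{\chi'\in W\chi}z^{\chi'}$.

For a reflection $s\in W$, let $\pm r^\vee$ be the primitive vectors of $\Lambda$ that $s$ negates.
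Define $r\in V^*$ by $s\mu=\mu-r(\mu)r^\vee$.
The forms $r$ make up a root system $\Phi$, and their kernels are the \emph{mirrors}.
A \emph{class} of roots is a $W$-orbit.
Let $b_r$ be the primitive element of $\Xi$ on the ray of $r$.
Define $n_r,n_r'\in\{1,2\}$, $a_r\in\Xi$ and $q_r>1$ by
\[
r(\Lambda)=n_r\Z,\qquad (1-s)\Xi=\Z a_r,\qquad a_r=n_r'b_r,\qquad q_r=e^{a_r(r^\vee)/2}.
\]
Then $a_r(\mu)=r(\mu)\log q_r$.
The $a_r$ also form a root system, and $\Xi$ lies in its weight lattice.
We have $n_r=n_r'=1$ unless $W$ has type $B_\ell$.
For $\ell\ge3$, only the roots of the coordinate sign changes can have $n_rn_r'>1$.

Suppose that the dominant elements of $\Lambda$ and of $\Xi$ form free monoids.
Let $\mu_0\in\Lambda$ be minuscule or quasi-minuscule, that is, $\mu_0\neq o$ is dominant and the convex hull of $W\mu_0$ meets $\Lambda$ inside $W\mu_0\cup\{o\}$.
For each class of roots choose a polynomial $g_r$ of degree $n_rn_r'$ with $g_r(0)=1$.
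With $(u;q)_k=\prod_{0\le j<k}(1-uq^j)$, the \emph{Macdonald--Koornwinder operator} is
\begin{equation}
\label{eq:MK}
D=\sum_{\mu\in W\mu_0}\Biggl(\ \prod_{r(\mu)>0}
\frac{\prod_{0\le j<r(\mu)/n_r}g_r\bigl(q_r^{\,jn_r/n_r'}z^{b_r}\bigr)}{(z^{a_r};q_r)_{r(\mu)}}\Biggr)(T_\mu-1).
\end{equation}

If all $n_r=n_r'=1$, then $g_r(u)=1-t_ru$, and this is Macdonald's operator~\cite{Mac1}.
If some $n_r=n_r'=2$, then $g_r$ carries the four Askey--Wilson parameters, and this is Koornwinder's operator~\cite{Koo}.
The remaining cases are the intermediate families of the general theory~\cite{Mac2,Hai,Sto}.

The operator $D$ belongs to a commutative algebra of difference operators that act triangularly on the basis $\{m_\chi\}$ of $\C[\Xi]^W$.
The \emph{Macdonald--Koornwinder polynomials} $P_\chi=m_\chi+\text{lower terms}$ are the joint eigenfunctions of this algebra.

\begin{theo}
\label{thm:main}
Let $U$ be an irreducible Leonard system of $q$-Racah type and rank $\ell$.
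Put $\Lambda=\Z^\ell$ and $K=\R_{\ge0}^\ell$, and let $\Xi$ be the group generated by the exponents of $y_1,\ldots,y_\ell$.
\begin{enumerate}[label=$(\roman*)$]
\item $\Xi$ is a lattice in $V^*$. There are an irreducible Weyl group $W$ preserving $\Lambda$ and $\Xi$, and a point $\tau\in\T$, such that evaluation at the points $\tau e^\alpha$ identifies $\C[\Xi]^W$ with $B$.
\item One of the following holds.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item $K$ is a Weyl chamber of $W$. For some $k$ and some constant $C\neq0$ we have $D_{x_k}=1+CD$, with $D$ as in \eqref{eq:MK}. Moreover
\[
U(\alpha,\beta)=\frac{P_{\chi_\beta}(\tau e^\alpha)}{P_{\chi_\beta}(\tau)}\qquad(\alpha,\beta\in\N^\ell),
\]
where $\beta\mapsto\chi_\beta$ is an additive bijection from $\N^\ell$ onto the dominant elements of $\Xi$.
\item $\ell=3$, $W$ has type $B_3$, and in the standard coordinates of $B_3$
\[
K=\{\lambda\mid\lambda_1\ge\lambda_2\ge\lambda_3,\ \lambda_1\le\lambda_2+\lambda_3\}.
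\]
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{Rem}
Conversely, take Macdonald--Koornwinder polynomials with generic parameters, and let $\tau$ be the usual specialization point.
The duality theorem~\cite{Che,vD,Sahi,Mac2} identifies the rows of the array in (a) with the polynomials of the dual system.
The difference operators of the two systems give (L3).
So the array is an irreducible Leonard system of $q$-Racah type, and every irreducible Weyl group occurs in (a).
\end{Rem}

\section{The Weyl group of a Leonard system}
\label{sec:weyl}

From now on $U$ is as in Theorem~\ref{thm:main}.
The group $\Xi$ is free abelian, so $\T$ is a torus.
Distinct exponentials are linearly independent on $\N^\ell$.
Hence the points $e^\alpha$ are Zariski dense in $\T$, and we regard $B$ as a subalgebra of $\C[\Xi]$.

\subsection{Construction of the group}

Since $y$ is injective, the homomorphisms $c\mapsto c_\mu$ from $B$ to $\C[\Xi]$ are distinct for distinct $\mu\in\Lambda$.
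By Dedekind's lemma they are linearly independent over any field containing $\C(\T)$.

Fix $f\in A$.
Choose $c_0\in B$ whose translates by the shifts of $D_f$ are distinct.
Applying \eqref{eq:Df} to the powers of $c_0$ gives a Vandermonde system for the $p_\mu^f(\alpha)$.
So these agree, on a nonempty Zariski open set, with rational functions $w_\mu=w_\mu^f$ on $\T$, and
\[
D_f=\sum_\mu w_\mu T_\mu\quad\text{on }B .
\]
Inverting the same system, we find for each $\mu$ finitely many $h_k\in\C(\T)$ such that
\begin{equation}
\label{eq:vdm}
w_\mu\,c_\mu=\sum_kh_k\,D_f(c_0^kc)\qquad\text{for all }c\in B .
\end{equation}
Put $\supp f=\{\mu\mid w^f_\mu\neq0\}$.
Its largest element with respect to $\omega$ is the multidegree of $f$.
In particular $\mu\in\supp\varphi_\mu$ for each $\mu\in\N^\ell$.

\begin{pro}
\label{prop:W}
Theorem~\ref{thm:main}\,(i) holds. Moreover
\begin{equation}
\label{eq:equiv}
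w^f_{s\mu}(sz)=w^f_\mu(z)\qquad(s\in W,\ f\in A).
\end{equation}
\end{pro}

\begin{proof}
Let $c\in B$ and $\mu\in\N^\ell$.
By \eqref{eq:vdm} with $f=\varphi_\mu$, all powers of $c_\mu$ lie in one finitely generated $B$-module.
So $c_\mu$ is integral over $B$.
Each term $z^\chi$ of $y_i$ is a linear combination of the translates of $y_i$ by $\N^\ell$.
By Definition~\ref{df:type}, the set of these terms is closed under inversion, so it generates the algebra $\C[\Xi]$.
Hence $\C[\Xi]$ is integral over $B$, and $\Xi$ has rank $\ell$.
By irreducibility $\Xi$ spans $V^*$, so it is a lattice.

Let $\sigma$ be an embedding of $\C(\T)$ into its algebraic closure that fixes $B$.
Apply $\sigma$ to the identity $\sum w_\mu c_\mu=D_fc$.
By Dedekind's lemma, there is a permutation $\pi$ of $\supp f$ with
\begin{equation}
\label{eq:perm}
\sigma(c_\mu)=c_{\pi\mu}\quad(c\in B),\qquad\sigma(w_\mu)=w_{\pi\mu}.
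\end{equation}
Thus $\sigma$ preserves $\C[\Xi]$.
So $\C(\T)$ is Galois over the fraction field of $B$, and the Galois group $W$ acts on the variety $\T$.
Since $B$ is normal, $B=\C[\Xi]^W$.

An automorphism of the variety $\T$ is a group automorphism, its \emph{linear part}, followed by a translation.
A translation fixing all $y_i$ is trivial, because their exponents generate $\Xi$.
So an element of $W$ is determined by its linear part.

Write $\sigma(F)=F\circ s$.
By \eqref{eq:perm}, there is $s'\in W$ with $s(z)e^\mu=s'(ze^{\pi\mu})$ for all $z$.
Comparing linear parts gives $s'=s$.
So the linear part of $s$ sends $\pi\mu$ to $\mu$.
It follows that $W$ preserves $\Lambda$ and that \eqref{eq:equiv} holds.

Let $W_1$ be the subgroup generated by the elements that fix a divisor of $\T$ pointwise.
The map $\T/W_1\to\T/W=\C^\ell$ is unramified in codimension one.
By purity of the branch locus it is \'etale, and hence it is an isomorphism.
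So $W=W_1$.
A nontrivial element that fixes a divisor has a reflection as its linear part.
Therefore $W$ is a Weyl group.

A generating set of reflections of a Weyl group meets every conjugacy class of reflections.
So every reflection of $W$ fixes a divisor.
For the $\ell$ simple reflections, such divisors are level sets of $\ell$ independent characters, and so they have a common point.
We move the origin of $\T$ to this point.
Then $W$ acts linearly, and $\alpha\in\N^\ell$ corresponds to $\tau e^\alpha$ for some $\tau\in\T$.

If $W$ were reducible, some nonzero $\chi\in\Xi$ would lie in a proper invariant subspace.
Then $m_\chi\in B$ would contradict irreducibility.
\end{proof}

We now use the notation of Subsection~\ref{sec:MK}.
Call a root $r$ positive if $\omega(r^\vee)>0$.
Each $\mu\in\N^\ell$ is the largest element of the $W$-stable set $\supp\varphi_\mu$.
Hence $r(\mu)\ge0$ for all $r>0$, and \emph{$K$ is contained in the closed dominant chamber}.

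An irreducible Weyl group is absolutely irreducible.
Therefore $\Xi$ is commensurable with a real multiple of $\Hom(\Lambda,\Z)$.
For a nonzero $\nu\in\Hom(\Lambda,\Z)$, we let $\chi_\nu$ be the primitive element of $\Xi$ on the ray of $\nu$.

\subsection{Growth of the coefficients}

For $\zeta\in V$ and a Laurent polynomial $F\neq0$, let $\deg_\zeta F$ be the maximum of $\chi(\zeta)$ over the exponents $\chi$ of $F$.
We extend $\deg_\zeta$ additively to $\C(\T)$.
For $c\in B$, let $v(c)$ be the value of $\omega^*$ at the multidegree of $c$.
By \eqref{eq:Df}, $v(D_fc)\le v(c)$.

\begin{lem}
\label{lem:eta}
There is a regular dominant $\eta\in V$, injective as a function on $\Xi$, such that $v=\deg_\eta$ on $B$.
If $\chi_\beta$ is the exponent of $\psi_\beta$ that is largest at $\eta$, then $\beta\mapsto\chi_\beta$ is an additive bijection from $\N^\ell$ onto the dominant elements of $\Xi$.
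\end{lem}

\begin{proof}
The function $-v$ is a real valuation.
Extend $v$ to $v_1$ on $\C(\T)$, and put $\bar v(F)=\max_{s\in W}v_1(F\circ s)$.
Let $\mu\in\N^\ell$.
By \eqref{eq:vdm}, $\bar v(c_\mu)-v(c)$ is bounded above for $c\in B\setminus\{0\}$.
Replacing $c$ by its powers gives $\bar v(c_\mu)\le v(c)$.

For $F\in\C[\Xi]$, write $\prod_{s\in W}(t-F\circ s)=t^N+\sum_jc^{(j)}t^{N-j}$.
Then $c^{(j)}\in B$ and $v(c^{(j)})\le j\bar v(F)$.
The translate $F_\mu$ is a root of the translated polynomial, so $\bar v(F_\mu)\le\bar v(F)$.
Every term of $F$ is a linear combination of the $F_\mu$.
Hence $\bar v(F)$ is the maximum of $\bar v(z^\chi)$ over the exponents $\chi$ of $F$.

Define $\eta\in V$ by $\chi(\eta)=v_1(z^\chi)$.
The exponents of an element of $B$ form a $W$-stable set, so $v=\deg_\eta$ on $B$.
We may replace $\eta$ by its dominant conjugate.
The values of $v$ generate a group of rank $\ell$, so $\eta$ is injective on $\Xi$ and hence regular.
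Finally $\omega^*(\beta)=\chi_\beta(\eta)$, and $v(m_\chi)=\chi(\eta)$ for dominant $\chi$. This gives the last assertion.
\end{proof}

Let $J$ be the linear map $\alpha\mapsto\alpha'$, and let $w_0$ be the longest element of $W$.

\begin{lem}
\label{lem:growth}
We have $J=-w_0$, and
\begin{equation}
\label{eq:growth}
\deg_\zeta w^f_\mu\le0\qquad\text{for all }f\in A,\ \mu\in\supp f,\ \zeta\in\pm W\eta .
\end{equation}
Let $w^\infty_\mu$ be the constant with $\deg_\eta(w_\mu-w^\infty_\mu)<0$. Then
\begin{equation}
\label{eq:eigen}
f(\beta)=\sum_\mu w^\infty_\mu\,e^{\chi_\beta(\mu)} .
\end{equation}
\end{lem}

\begin{proof}
We have $D_fm_\chi=\sum_{\chi'\in W\chi}z^{\chi'}\sum_\mu e^{\chi'(\mu)}w_\mu$.
For $\chi$ deep in the dominant chamber, the summands with $\chi'\neq\chi$ have $\eta$-degree less than $\chi(\eta)$.
Since $D_f$ does not raise the degree, $\deg_\eta\sum_\mu e^{\chi(\mu)}w_\mu\le0$.
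The vectors $(e^{\chi(\mu)})_\mu$ for such $\chi$ span $\C^{\supp f}$.
So $\deg_\eta w_\mu\le0$, and \eqref{eq:equiv} gives \eqref{eq:growth} for $\zeta\in W\eta$.
Comparing the coefficients of $z^{\chi_\beta}$ in \eqref{eq:Df} gives \eqref{eq:eigen}.

By (L2), $\psi_\beta\circ J=\psi_{\beta'}$.
So $J$ preserves $B$ and $\Xi$, and it normalizes $W$.
It preserves $K$, and hence the dominant chamber.
Thus $d=-w_0J$ preserves the dominant elements of $\Xi$ and permutes their free generators $\chi_{\epsilon_i}$.
By Definition~\ref{df:type}, $d$ also preserves the set of exponents of each $y_i$.
So $(d\chi_{\epsilon_i})(\eta)\le\chi_{\epsilon_i}(\eta)$ for all $i$, which forces $d=1$.

Put $f'(\beta)=f(\beta')$.
By (L2), $f'\in A$ and $p^{f'}_{J\mu}(J\alpha)=p^f_\mu(\alpha)$.
Hence $\deg_\zeta w^f_\mu=\deg_{J\zeta}w^{f'}_{J\mu}$.
This gives \eqref{eq:growth} for $\zeta\in-W\eta$.
\end{proof}

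\subsection{Poles and zeros of the extreme coefficients}

For $1\le k\le\ell$ and $j\in\N$, let $Z_{k,j}$ be the Zariski closure of $\{\tau e^\alpha\mid\alpha\in\N^\ell,\ \alpha_k=j\}$.
It is a level set of $z^{\chi_\nu}$, where $\nu$ is the $k$-th coordinate form.
So it is a prime divisor, and different $j$ give different divisors.

\begin{lem}
\label{lem:zeros}
Let $\mu$ be $W$-conjugate to the multidegree of a nonzero $f\in A$. Then
\[
N_\mu:=w^f_\mu\prod_{r(\mu)>0}(z^{a_r};q_r)_{r(\mu)}
\]
is a nonzero Laurent polynomial. It vanishes on $Z_{k,j}$ whenever $0\le j<-\mu_k$.
\end{lem}

\begin{proof}
Let $S$ be the set of points of $\Lambda$ in the convex hull of $\supp f$.
It is $W$-stable, and $\mu$ is one of its vertices.
So, if $r(\mu)\ge0$, the line $\mu+\R r^\vee$ meets $S$ exactly in the points $\mu-ir^\vee$ with $0\le i\le r(\mu)$.
Choose an element $c^\kappa\in B$ for each $\kappa\in S\setminus\{\mu\}$, and put
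\begin{equation}
\label{eq:F}
F(z):=\Bigl(D_f\prod_{\kappa\ne\mu}\bigl(c^\kappa-c^\kappa(ze^\kappa)\bigr)\Bigr)(z)
=w_\mu(z)\prod_{\kappa\neq\mu}\bigl(c^\kappa(ze^\mu)-c^\kappa(ze^\kappa)\bigr).
\end{equation}
In the middle expression the numbers $c^\kappa(ze^\kappa)$ are constants for $D_f$.
Expanding that product shows that $F$ is a Laurent polynomial.

\emph{Poles.}
Let $Z$ be a prime divisor of $\T$ and $z$ a general point of $Z$.
Suppose that $y(ze^\mu)=y(ze^\kappa)$ for some $\kappa\in S\setminus\{\mu\}$.
Then $s(ze^\mu)=ze^\kappa$ on all of $Z$ for some $s\neq1$.
Hence $s$ is a reflection and $\kappa=\mu-ir^\vee$, where $r$ is a root of $s$ and $1\le i\le r(\mu)$.
The equation $s(ze^\mu)=ze^{\mu-ir^\vee}$ is equivalent to
\[
z^{a_r}q_r^{\,r(\mu)-i}=1 .
\]
So such a $\kappa$ exists exactly when the product in the definition of $N_\mu$ vanishes on $Z$.
In that case $\kappa$ is unique and the zero is simple.

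For this $\kappa$, put $u=ze^\mu$.
The factor of \eqref{eq:F} is $c^\kappa(u)-c^\kappa(s(u)e^{ir^\vee})$.
Its derivative in the direction $r^\vee$ is twice the derivative of $c^\kappa$ at $u$.
Since $u^{a_r}=q_r^i\neq1$, the point $u$ has trivial stabilizer in $W$.
So $c^\kappa$ can be chosen to make this derivative nonzero.
All other $c^\kappa$ can be chosen so that their factors do not vanish on $Z$.
With these choices, $F$ and $N_\mu$ have the same order along $Z$.
Thus $N_\mu$ has no poles.

\emph{Zeros.}
Take $Z=Z_{k,j}$ with the same choices.
Let $z=\tau e^\alpha$ be a general point of $Z$, with $\alpha_k=j$ and all other coordinates of $\alpha$ large.
It suffices to prove that $F(z)=0$.

By \eqref{eq:Df}, the functional $c\mapsto(D_fc)(z)$ on $B$ is a linear combination of evaluations at points $y(\alpha+\gamma)$.
Here $\alpha+\gamma\in\N^\ell$, and $\gamma$ lies in a fixed finite set.
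As in \eqref{eq:F}, this functional vanishes on the product of the maximal ideals of the points $y(ze^\kappa)$, $\kappa\in S$.
So only these points have nonzero weight.

Suppose that $F(z)\ne0$.
Then $y(ze^\mu)$ has nonzero weight and differs from $y(ze^\kappa)$ for all $\kappa\in S\setminus\{\mu\}$.
Hence $y(ze^\mu)=y(\alpha+\gamma)$ for some $\gamma$ as above.
Since $\alpha+\mu\notin\N^\ell$, we have $\gamma\neq\mu$, and so $\gamma\notin S$.

As $z$ is general in $Z$, we have $s(ze^\mu)=ze^\gamma$ for a reflection $s$ whose mirror is the $k$-th coordinate hyperplane.
Let $r$ be its positive root, so that $r(\mu)<0$.
Then $\gamma=\mu+ir^\vee$ with $i>0$, and $\gamma\notin S$ gives $i>-r(\mu)$.
It follows that
\[
s(z)=ze^{(i+r(\mu))r^\vee},\qquad i+r(\mu)>0 .
\]
So $y$ takes the same value at the distinct points $\alpha$ and $\alpha+(i+r(\mu))r^\vee$ of $\N^\ell$.
This contradicts the injectivity of $y$.
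\end{proof}

\section{The index set is a Weyl chamber}
\label{sec:chamber}

We call the $\ell$ coordinate hyperplanes the \emph{walls} of $K$.
Let $M$ be the set of $W$-conjugates of the coordinate forms, and let $M_0$ consist of those that are not parallel to a root.
Since $-J\in W$ and $J$ permutes the coordinate forms, both sets are closed under negation.
We aim to show that $M_0$ is empty.
Fix a $W$-invariant inner product on $V$.

\subsection{Two constraints on the walls}

The first constraint says that $M_0$ is small.

\begin{lem}
\label{lem:budget}
We have
\begin{equation}
\label{eq:budget}
\sum_{\nu\in M/\pm}|\nu|\,|\chi_\nu|\ \le\ \sum_{r>0}|r|\,|a_r| .
\end{equation}
If a class of roots has $n_r=n_r'=1$ and one of its mirrors is a wall, then this class contributes equally to the two sides.
\end{lem}

\begin{proof}
Take $o\neq\mu\in\N^\ell$ and $f=\varphi_\mu$.
By Lemma~\ref{lem:zeros} and \eqref{eq:equiv}, for each $\nu\in M/\pm$ the polynomial $N_\mu$ has $|\nu(\mu)|$ distinct factors of the form $1-uz^{\chi_\nu}$.

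The width $\deg_\eta+\deg_{-\eta}$ is additive on products and nonnegative on Laurent polynomials.
It equals $|\chi(\eta)|$ on $1-uz^\chi$ for $u\neq0$.
By \eqref{eq:growth}, it is nonpositive on $w_\mu$.
Therefore
\[
\sum_{\nu\in M/\pm}\nu(\mu)\chi_\nu(\eta)\le\sum_{\nu\in M/\pm}|\nu(\mu)\chi_\nu(\eta)|\le\sum_{r>0}r(\mu)a_r(\eta).
\]
The outer expressions are $W$-invariant bilinear forms in $\mu$ and $\eta$.
So they equal $\langle\mu,\eta\rangle/\ell$ times the two sides of \eqref{eq:budget}.
Since $W$ is irreducible and $\mu,\eta$ are nonzero and dominant, $\langle\mu,\eta\rangle>0$.
This proves \eqref{eq:budget}.
In the situation of the last assertion, each root $r$ of the class lies in $M$, and $\chi_r=a_r$.
\end{proof}

The second constraint says that $M_0$ is large when mirrors fail to be walls.
Fix a generic point $\lambda$ in the interior of $K$.
We say that a set of linear forms \emph{cuts} a root $r$ if one of the forms has opposite signs at $\lambda$ and $s_r\lambda$.

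\begin{lem}
\label{lem:cut}
If no mirror of a class is a wall, then $M_0$ cuts every root of that class.
\end{lem}

\begin{proof}
Consider the closed set $WK=\bigcup_{s\in W}sK$.
It is symmetric in every mirror.
So, up to a set of codimension two, its boundary lies in the hyperplanes of $M_0$.
Hence $WK$ contains the open chamber of the arrangement $M_0$ that contains $\lambda$.

Since $K$ lies in a Weyl chamber, a mirror of the given class meets each $sK$ in a face of codimension at least two.
So this mirror misses the open chamber containing $\lambda$.
That chamber is convex, so it does not contain $s_r\lambda$.
\end{proof}

Let $M'$ be a finite set of linear forms that is stable under $\pm W$. Suppose that they are integral on the coroots and that none is parallel to a root.
Put $\sigma=\sum_{\nu\in M',\,\nu(\lambda)>0}\nu$.

\begin{lem}
\label{lem:sigma}
\begin{enumerate}[label=$(\roman*)$]
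\item If $r(\lambda)>0$ and $M'$ cuts $r$, then $\sigma(r^\vee)\ge2$.
\item $|\sigma|^2\le\dfrac{|M'|}{2\ell}\sum_{\nu\in M'/\pm}|\nu|^2$.
\end{enumerate}
In particular, if $M'$ cuts all simple roots, then the right-hand side of \textup{(ii)} is at least $|2\rho|^2$, where $2\rho=\sum_{r>0}r$.
\end{lem}

\begin{proof}
(i) In $\sigma(r^\vee)$, a form $\nu$ that is positive at both $\lambda$ and $s_r\lambda$ cancels with $s_r\nu$.
The forms with $\nu(\lambda)>0>\nu(s_r\lambda)$ have $\nu(r^\vee)\ge1$.
They are paired by $\nu\mapsto-s_r\nu$, which has no fixed point in $M'$.

(ii) Apply the Cauchy--Schwarz inequality to $|\sigma|^2=\sum_{\nu(\lambda)>0}\langle\nu,\sigma\rangle$, and use
$\sum_{\nu\in M'/\pm}\langle\nu,\sigma\rangle^2=\ell^{-1}|\sigma|^2\sum_{\nu\in M'/\pm}|\nu|^2$.

If all simple roots are cut, then $\sigma-2\rho$ is dominant by (i), and so $|\sigma|\ge|2\rho|$.
\end{proof}

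\begin{lem}
\label{lem:spin}
Let $3\le\ell\le6$, and let $\lambda_1>\cdots>\lambda_\ell>0$ be generic.
Then the spin weights $\frac12(\pm1,\ldots,\pm1)$ do not cut all the roots $e_i-e_{i+1}$, $1\le i<\ell$.
\end{lem}

\begin{proof}
Suppose that they do, and let $M'$ be the set of spin weights.
The coordinate $\sigma_i$ is half the number of choices of signs with $|\sum_{j\neq i}\pm\lambda_j|<\lambda_i$.
So it is an integer with $0\le\sigma_i\le2^{\ell-2}$.
By Lemma~\ref{lem:sigma}, $\sigma_i-\sigma_{i+1}\ge2$ and $|\sigma|^2\le2^{2\ell-4}$.
For $\ell=3$ we get $4\le\sigma_1\le2$, so let $\ell\ge4$.

If $\sigma_\ell\ge1$, then $|\sigma|^2\ge1^2+3^2+\cdots+(2\ell-1)^2$.
For $\ell=4,5,6$ this sum is $84,165,286$, which exceeds $16,64,256$, respectively.

If $\sigma_\ell=0$, then the sign of $\nu(\lambda)$ does not depend on the last entry of $\nu$.
For $i\le\ell-2$, the forms counted by $\sigma_i-\sigma_{i+1}$ therefore come in groups of four.
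Thus $\sigma_1\ge4(\ell-2)+2>2^{\ell-2}$, a contradiction.
\end{proof}

\subsection{Examination of the Weyl groups}

\begin{pro}
\label{prop:chamber}
Either $K$ is the dominant chamber, or Theorem~\ref{thm:main}\,(ii)(b) holds.
\end{pro}

\begin{proof}
If $M_0$ is empty, then all walls are mirrors, and $K$ is the dominant chamber.
So assume that $M_0\neq\emptyset$. Then $\ell\ge2$.
In \eqref{eq:budget} we may rescale all the $\chi_\nu$ and $a_r$ by one factor, and all the $\nu$ and $r$ by another.

\smallskip
\emph{Types $B_2$, $G_2$ and $F_4$.}
The invariant lattices are square, hexagonal and similar to $D_4$, respectively.
Scale $\Hom(\Lambda,\Z)$ and $\Xi$ to have minimal length $1$.
The table gives a lower bound for the number of lines in an orbit not parallel to the roots, and for the squared length of a lattice vector on such a line.
It also gives an upper bound for $|r||a_r|$.
\[
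\begin{array}{c|cc|cc}
 &\text{lines}&\text{squared length}&\text{positive roots}&|r||a_r|\\\hline
B_2&4&5&4&4\\
G_2&6&7&6&3\\
F_4&48&3&24&2
\end{array}
\]
In each row, the left-hand side of \eqref{eq:budget} exceeds the right-hand side.

\smallskip
\emph{Simply laced types.}
Normalize so that $a_r=r$ and $|r|^2=2$.
Then $\nu$ and $\chi_\nu$ are positive integer multiples of one primitive weight.
Let $M'$ be the set of primitive weights obtained in this way from $M_0$.
By Lemma~\ref{lem:budget}, no mirror is a wall, and
\begin{equation}
\label{eq:ADE}
\sum_{\nu\in M'/\pm}|\nu|^2\le|\Phi| .
\end{equation}
By Lemma~\ref{lem:cut}, $M'$ cuts every root.

A nonzero vector whose $\pm W$-orbit has at most $|\Phi|$ elements is parallel to a root or to a minuscule weight.
In types $A$ and $D$ this is seen by counting (signed) permutations of the coordinates.
In types $E_6,E_7,E_8$, all other orbits have at least $216,576,2160$ elements, respectively.
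A nonzero weight that is not minuscule has squared length at least $2$.
So \eqref{eq:ADE} shows that $M'$ consists of minuscule weights.

This excludes $E_8$.
For $E_6$ and $E_7$, the bound in Lemma~\ref{lem:sigma}\,(ii) is $162$ and $168$, while $|2\rho|^2$ is $312$ and $798$. So these are excluded too.

For $D_\ell$ with $\ell\ge4$, we may change the sign of the last coordinate and assume $\lambda_1>\cdots>\lambda_\ell>0$.
The weights $\pm e_i$ cut none of the roots $e_i-e_{i+1}$.
So the spin weights in $M'$ cut all of them.
A $\pm W$-orbit of spin weights contributes $2^{\ell-4}\ell$ to \eqref{eq:ADE} if $\ell$ is even, and $2^{\ell-3}\ell$ if $\ell$ is odd.
As $|\Phi|=2\ell(\ell-1)$, this forces $\ell\le6$, contrary to Lemma~\ref{lem:spin}.

For $A_{n-1}$, let $O_k$ be the $\pm W$-orbit of the $k$-th fundamental weight, $1\le k\le n/2$.
It contributes $(n-1)\binom{n-2}{k-1}$ to \eqref{eq:ADE}, or half of this if $k=n/2$.
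As $|\Phi|=n(n-1)$, either $M'\subset O_1\cup O_2$, or $n=6$ and $M'\subset O_1\cup O_3$.
In the second case the bound in Lemma~\ref{lem:sigma}\,(ii) is at most $64$, while $|2\rho|^2=70$.

In the first case, write $\lambda_1>\cdots>\lambda_n$ with $\sum\lambda_i=0$.
The hyperplanes of $M'$ are among the hyperplanes $\lambda_i+\lambda_j=0$, where $i=j$ is allowed.
Let $d_i$ be the number of $j$ with $\lambda_i+\lambda_j>0$.
Since every simple root is cut, $n\ge d_1>\cdots>d_n\ge0$.
Also, $d_1=n$ implies $d_n\ge1$.
So either $d_i=n+1-i$ for all $i$, or $d_i=n-i$ for all $i$.
In either case the numbers $\lambda_i+\lambda_{n+1-i}$ all have the same sign.
This contradicts $\sum\lambda_i=0$.

\smallskip
\emph{Type $B_\ell$ with $\ell\ge3$.}
Normalize so that $a_r=r=\pm e_i\pm e_j$ on one class.
On the other class, $r=\pm me_i$ and $a_r=\pm m'e_i$ with $m,m'\in\{1,2\}$.
The forms $\nu$ and $\chi_\nu$ lie in $\Z^\ell\cup(\Z+\frac12)^\ell$.
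If $m=2$, then $\nu\in\Z^\ell$. If $m'=2$, then $\chi_\nu\in\Z^\ell$.
The right-hand side of \eqref{eq:budget} is
\[
2\ell(\ell-1)+\ell mm'\le2\ell(\ell+1).
\]

An orbit that is parallel neither to roots nor to spin weights has at least $2\ell^2$ elements, each of squared length at least $11/4$.
It would contribute at least $\frac{11}4\ell^2>2\ell(\ell+1)$.
So $M_0$ is parallel to the spin weights, and it contributes at least $2^{\ell-3}\ell mm'$.

Suppose that no mirror $\lambda_i=\pm\lambda_j$ is a wall.
Then $(2^{\ell-3}-1)mm'\le2(\ell-1)$, so $\ell\le6$.
Now Lemmas~\ref{lem:cut} and~\ref{lem:spin} contradict each other.

Hence one of these mirrors is a wall, and Lemma~\ref{lem:budget} gives $2^{\ell-3}\ell mm'\le\ell mm'$.
So $\ell=3$ and equality holds, which shows that no mirror $\lambda_i=0$ is a wall.
The only spin hyperplane that meets the open dominant chamber is $\lambda_1=\lambda_2+\lambda_3$.
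Therefore the three walls are this plane, $\lambda_1=\lambda_2$ and $\lambda_2=\lambda_3$.
This is case (b).
\end{proof}

\section{Identification of the polynomials}
\label{sec:ident}

We now assume that $K$ is the dominant chamber and prove Theorem~\ref{thm:main}\,(ii)(a).
The dominant elements of $\Lambda$ form the free monoid $\N^\ell$.
Those of $\Xi$ form a free monoid by Lemma~\ref{lem:eta}.

\subsection{The first recurrence}

Let $\mu_0$ be the least nonzero element of $\N^\ell$ with respect to $\omega$.
It equals $\epsilon_k$ for some $k$.
A dominant point of $\Lambda$ with $\omega$-value at most $\omega(\mu_0)$ is $\mu_0$ or $o$.
So $\mu_0$ is minuscule or quasi-minuscule, and $\supp x_k\subset W\mu_0\cup\{o\}$.
Since $D_{x_k}1=x_k(o)=1$, we have
\begin{equation}
\label{eq:first}
D_{x_k}=1+\sum_{\mu\in W\mu_0}w_\mu(T_\mu-1).
\end{equation}
By \eqref{eq:equiv}, it remains to find $w_{\mu_0}$.

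Choose one simple root $r$ in each class, and put $t_r=\tau^{b_r}$ on that class.
The mirror of this $r$ is a wall, and the corresponding divisors $Z_{\cdot,j}$ are $z^{b_r}=t_rq_r^{\,jn_r/n_r'}$.
By Lemma~\ref{lem:zeros} and \eqref{eq:equiv}, for each $\mu\in\N^\ell$ we can write
\begin{equation}
\label{eq:R}
w^{\varphi_\mu}_\mu=R_\mu\prod_{r>0}\frac{\bigl(t_rz^{b_r};q_r^{n_r/n_r'}\bigr)_{r(\mu)/n_r}}{(z^{a_r};q_r)_{r(\mu)}}
\end{equation}
with a nonzero Laurent polynomial $R_\mu$.
It is invariant under the stabilizer of $\mu$.
Writing $u^+=\max(u,0)$, we get from \eqref{eq:growth}
\begin{equation}
\label{eq:Rdeg}
\deg_\zeta R_\mu\le\sum_{r>0}\Bigl(1-\frac1{n_rn_r'}\Bigr)r(\mu)\,a_r(\zeta)^+\qquad(\zeta\in W\eta).
\end{equation}
Compare the coefficients of $T_{\mu+\kappa}$ in $D_{\varphi_\mu}D_{\varphi_\kappa}=D_{\varphi_\kappa}D_{\varphi_\mu}$.
The explicit products in \eqref{eq:R} cancel, and we obtain
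\begin{equation}
\label{eq:cocycle}
R_\mu(z)R_\kappa(ze^\mu)=R_\kappa(z)R_\mu(ze^\kappa)\qquad(\mu,\kappa\in\N^\ell).
\end{equation}

\begin{lem}
\label{lem:factor}
There are polynomials $h_r$ of degree at most $n_rn_r'-1$, depending only on the class of $r$, such that $R_{\mu_0}$ is a constant multiple of
\[
\prod_{r>0}\ \prod_{0\le j<r(\mu_0)/n_r}h_r\bigl(q_r^{\,jn_r/n_r'}z^{b_r}\bigr).
\]
\end{lem}

\begin{proof}
If all $n_r=n_r'=1$, then \eqref{eq:Rdeg} says that every exponent of $R_{\mu_0}$ is nonpositive on $W\eta$.
So $R_{\mu_0}$ is constant.

Otherwise $W$ has type $B_\ell$, and we use standard coordinates.
For the sign changes, take $r^\vee=e_i$ and $r=2e_i$, rescale $V^*$ so that $b_r=e_i$, and write $z_i=z^{b_r}$, $n=n_r$, $n'=n_r'$.
As the dominant monoids are free, $\Lambda$ is $\Z^\ell$ if $n=2$ and $\Z^\ell\cup(\Z+\frac12)^\ell$ if $n=1$.
The same holds for $\Xi$ and $n'$.
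We have $\eta_1>\cdots>\eta_\ell>0$.

\smallskip
\emph{Case 1: the other class, if there is one, has $n_r=n_r'=1$.}
Here \eqref{eq:Rdeg} reads $\deg_\zeta R_{e_1}\le d\,\zeta_1^+$, where $d=3,1,2$ for $(n,n')=(2,2),(2,1),(1,2)$, respectively.
Let $\chi$ be an exponent of $R_{e_1}$.
Take $\zeta_1=\pm\eta_\ell$, and arrange the other coordinates of $\zeta$ so as to maximize $u=\sum_{i>1}\chi_i\zeta_i$.
Then
\[
u\le\chi_1\eta_\ell,\qquad u\le(d-\chi_1)\eta_\ell .
\]
Suppose that $\chi_i\ne0$ for some $i>1$.
If $\chi$ is integral, then $u>\eta_\ell$, so $1<\chi_1<d-1\le2$.
If $\chi$ is half-integral, then $d=1$ and $u>\eta_\ell/2$, so $\frac12<\chi_1<\frac12$.
Both are impossible.
Hence $R_{e_1}$ is a polynomial in $z_1$ of degree at most $d$.
If $n=2$, then $\mu_0=e_1$, and we are done.

Let $(n,n')=(1,2)$.
Then $\mu_0$ is $e_1$ or $\varpi=(\frac12,\ldots,\frac12)$.
By \eqref{eq:Rdeg}, an exponent $\chi\in\Z^\ell$ of $R_\varpi$ satisfies $\sum|\chi_i-\frac12|\eta_i\le\frac12\sum\eta_i$.
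So all $\chi_i\in\{0,1\}$.
Write $R_\varpi=F+Gz_1$, where $F$ and $G$ do not involve $z_1$, and let $q=q_r$ for $r=2e_1$.
By \eqref{eq:cocycle},
\[
\frac{F+qGz_1}{F+Gz_1}=\frac{R_{e_1}(q^{1/2}z_1)}{R_{e_1}(z_1)} .
\]
The right-hand side depends only on $z_1$, so $F$ and $G$ are linearly dependent.
By symmetry, $R_\varpi$ is a multiple of $\prod_ih(z_i)$ with $\deg h\le1$.
The displayed equation then shows that $R_{e_1}$ is a multiple of $h(z_1)h(q^{1/2}z_1)$.
This covers both values of $\mu_0$.

\smallskip
\emph{Case 2: both classes have $n_rn_r'>1$.}
Then $\ell=2$.
We may take $\Lambda=\Z^2$ and $\Xi=\Z^2\cup(\Z+\frac12)^2$, so that $\mu_0=e_1$.
Put $R=R_{e_1}$ and $R'=R_{e_1+e_2}$.
By \eqref{eq:Rdeg},
\[
\deg_\zeta R\le\zeta_1^++\tfrac12(\zeta_1+\zeta_2)^++\tfrac12(\zeta_1-\zeta_2)^+,\qquad
\deg_\zeta R'\le\zeta_1^++\zeta_2^++(\zeta_1+\zeta_2)^+ .
\]
Measure widths by $\deg_\zeta+\deg_{-\zeta}$.
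Then $R$ has width at most $2\eta_1$ in the direction $(\eta_1,\eta_2)$ and at most $\eta_1+\eta_2$ in the direction $(\eta_2,\eta_1)$.
Also $R'$ has width at most $2\eta_1$ in the direction $(\eta_1,-\eta_2)$.

Let $Z$ be a prime component of the divisor of $R$, and let $\Lambda_Z$ be its stabilizer in $\Lambda$.
The translates of $Z$ are indexed by $\Lambda/\Lambda_Z$.
Let $N>0$ and $N'$ be the total multiplicities of these translates in $R$ and $R'$.
Summing the indices of these translates on the two sides of \eqref{eq:cocycle} gives
\[
N(e_1+e_2)=N'e_1\quad\text{in }\Lambda/\Lambda_Z .
\]
So $\Lambda_Z\neq0$.
Hence $Z$ is a level set of a primitive character $z^\chi$, with $N(\chi_1+\chi_2)=N'\chi_1$.
In particular we may assume $\chi_1>0$.

Thus $R$ is a monomial times a product of binomials $1-uz^\chi$.
Since $R$ is invariant under $z_2\mapsto z_2^{-1}$, the factors with $\chi_2\neq0$ come in pairs.
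The two bounds on the width of $R$ allow at most one pair, and it must have $\chi=(\frac12,\pm\frac12)$.

There is also at most one factor with $\chi=(1,0)$.
Indeed, two such factors would give two factors of $R'$ in $z_1$, and by symmetry two in $z_2$.
Then $R'$ would have width at least $2\eta_1+2\eta_2$, which is too large.

Finally, the bound on $\deg_\zeta R$ shows that the remaining monomial is $z_1^j$, where $j\ge0$ and $j$ is at most the number of the two kinds of factor that are absent.
So $R$ is a multiple of $h(z_1)\,\tilde h(z^{(1/2,1/2)})\,\tilde h(z^{(1/2,-1/2)})$ with $\deg h,\deg\tilde h\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (i) is Proposition~\ref{prop:W}.
By Proposition~\ref{prop:chamber}, we may assume that $K$ is the dominant chamber.
Put $g_r(u)=(1-t_ru)h_r(u)$.
By \eqref{eq:first}, \eqref{eq:R} and Lemma~\ref{lem:factor}, we have $D_{x_k}=1+CD$, where $C\ne0$ and $D$ is given by formula \eqref{eq:MK}.

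We check that $g_r$ has degree exactly $n_rn_r'$ and that $g_r(0)\neq0$.
This is clear if all $n_r=n_r'=1$, so let $W$ have type $B_\ell$.
Then $J=-w_0=1$, and the set of exponents of $x_k$ is closed under negation.
By \eqref{eq:eigen}, some $\mu\in W\mu_0$ has $w^\infty_\mu\ne0$ and $w^\infty_{-\mu}\neq0$.

Up to a nonzero factor, $w^\infty_\mu$ is a product over the roots with $r(\mu)>0$.
A positive root contributes a power of the coefficient of $u^{n_rn_r'}$ in $g_r$, and a negative root contributes a power of $g_r(0)$.
Each class contains a root $r$ with $r(\mu)>0$.
Using $r$ for $\mu$ and $-r$ for $-\mu$, we see that both coefficients of $g_r$ are nonzero.
So we may normalize $g_r(0)=1$, and $D$ is a Macdonald--Koornwinder operator.
Moreover $w_\mu^\infty\neq0$ for all $\mu\in W\mu_0$.

It remains to identify the $\psi_\beta$, since $D$ alone may have repeated eigenvalues.
Let $\mathcal{C}$ be the algebra of difference operators, with shifts in $\Lambda$ and coefficients in $\C(\T)$, that commute with $D$, preserve $B$ and do not raise $\deg_\eta$ on $B$.
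It contains all the $D_f$ and the commutative algebra of Subsection~\ref{sec:MK}.
As in Lemma~\ref{lem:growth}, the coefficients of an element of $\mathcal{C}$ have $\eta$-degree at most zero.

Let $0\ne D'\in\mathcal{C}$.
Its part of highest $\eta$-degree is $z^{-\gamma}E$, where $\gamma\in\Xi$ and $E\neq0$ has constant coefficients.
The part of degree $-\gamma(\eta)$ of $[D_{x_k},D']=0$ is
\[
z^{-\gamma}E\sum_{\mu\in W\mu_0}w^\infty_\mu\bigl(e^{-\gamma(\mu)}-1\bigr)T_\mu=0 .
\]
Hence $\gamma$ vanishes on $W\mu_0$, and $\gamma=0$.
A commutator of two elements of $\mathcal{C}$ has negative degree, so it is zero.
Thus $\mathcal{C}$ is commutative.

Since $x$ is injective, the joint eigenspaces of the $D_f$ in $B$ are the lines $\C\psi_\beta$.
So each $\psi_\beta$ is a joint eigenfunction of $\mathcal{C}$.
Its highest term is a multiple of $m_{\chi_\beta}$, and hence $\psi_\beta$ is a multiple of $P_{\chi_\beta}$.
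Finally $\psi_\beta(\tau)=U(o,\beta)=1$.
This gives the formula in (a) and completes the proof. \qed

\section{Further comments}
\label{sec:comments}

\noindent
(i) We have not classified the systems in case (b) of Theorem~\ref{thm:main}.
The genus two Macdonald polynomials of Arthamonov--Shakirov~\cite{AS} are indexed by triples satisfying the triangle inequalities.
Symmetrizing them under permutations of the three indices leads to the group $B_3$ and to the cone in (b).
We therefore expect that this case occurs, but we do not prove it here.

\bigskip
\noindent
(ii) Definition~\ref{df:type} leaves out complex bases, and also the degenerate eigenvalues allowed by Proposition~\ref{prop:exp}.
The latter should lead to the multivariate Wilson and Hahn families and their relatives.
For reducible systems, the Gasper--Rahman polynomials show that walls need not be mirrors.
It would be interesting to know whether every reducible system can be assembled from irreducible ones.

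\bigskip
\noindent
(iii) An association scheme has finite domains.
Theorem~\ref{thm:main} suggests that an irreducible multivariate $P$- and $Q$-polynomial scheme of $q$-Racah type, with $\ell\neq3$ and with domains that are large compared with the range of its recurrences, has a truncated Macdonald--Koornwinder array as its eigenmatrix.
Examples of such arrays are the multivariable $q$-Racah polynomials of van Diejen--Stokman~\cite{vDS}.
A proof would need a quantitative form of Proposition~\ref{prop:W} and a treatment of roots of unity.

\begin{thebibliography}{99}

\bibitem{AS} S.~Arthamonov and S.~Shakirov, Genus two generalization of $A_1$ spherical DAHA, \emph{Selecta Math.} 25 (2019).

\bibitem{BI} E.~Bannai and T.~Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{BKZZ} E.~Bannai, H.~Kurihara, D.~Zhao and Y.~Zhu, Multivariate $P$- and/or $Q$-polynomial association schemes, arXiv preprint, May 2023.

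\bibitem{bi} P.-A.~Bernard, N.~Cramp\'e, L.~Poulain d'Andecy, L.~Vinet and M.~Zaimi, Bivariate $P$-polynomial association schemes, \emph{Algebr. Comb.} 7 (2024).

\bibitem{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II, \emph{Adv. Theor. Math. Phys.} 22 (2018).

\bibitem{Che} I.~Cherednik, Macdonald's evaluation conjectures and difference Fourier transform, \emph{Invent. Math.} 122 (1995).

\bibitem{CZ} N.~Cramp\'e and M.~Zaimi, Factorized $A_2$-Leonard pair, \emph{Ramanujan J.} (2025).

\bibitem{vD} J.~F.~van Diejen, Self-dual Koornwinder--Macdonald polynomials, \emph{Invent. Math.} 126 (1996).

\bibitem{vDS} J.~F.~van Diejen and J.~V.~Stokman, Multivariable $q$-Racah polynomials, \emph{Duke Math. J.} 91 (1998).

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, Differential equations in the spectral parameter, \emph{Comm. Math. Phys.} 103 (1986).

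\bibitem{FO} V.~Futorny and S.~Ovsienko, Galois orders in skew monoid rings, \emph{J. Algebra} 324 (2010).

\bibitem{GR} G.~Gasper and M.~Rahman, Some systems of multivariable orthogonal $q$-Racah polynomials, \emph{Ramanujan J.} 13 (2007).

\bibitem{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, Residue construction of Hecke algebras, \emph{Adv. Math.} 128 (1997).

\bibitem{Hai} M.~Haiman, Cherednik algebras, Macdonald polynomials and combinatorics, in \emph{Proceedings of the International Congress of Mathematicians, Madrid 2006}, Vol.~III.

\bibitem{HK} A.~Higashitani and H.~Kurihara, Imprimitive association schemes and elimination theory, arXiv:2603.20989.

\bibitem{Iliev} P.~Iliev, Bispectral commuting difference operators for multivariable Askey--Wilson polynomials, \emph{Trans. Amer. Math. Soc.} 363 (2011).

\bibitem{IT} P.~Iliev and P.~Terwilliger, The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\C)$, \emph{Trans. Amer. Math. Soc.} 364 (2012).

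\bibitem{Koo} T.~H.~Koornwinder, Askey--Wilson polynomials for root systems of type $BC$, \emph{Contemp. Math.} 138 (1992).

\bibitem{Kur} H.~Kurihara, Multivariate $P$- and $Q$-polynomial structures of generalized Johnson association schemes, arXiv:2610.22058.

\bibitem{Leonard} D.~A.~Leonard, Orthogonal polynomials, duality and association schemes, \emph{SIAM J. Math. Anal.} 13 (1982).

\bibitem{Luna} D.~Luna, Vari\'et\'es sph\'eriques de type $A$, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 94 (2001).

\bibitem{Mac1} I.~G.~Macdonald, Orthogonal polynomials associated with root systems, \emph{S\'em. Lothar. Combin.} 45 (2000).

\bibitem{Mac2} I.~G.~Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, 2003.

\bibitem{OS} T.~Oshima and H.~Sekiguchi, Commuting families of differential operators invariant under the action of a Weyl group, \emph{J. Math. Sci. Univ. Tokyo} 2 (1995).

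\bibitem{Sahi} S.~Sahi, Nonsymmetric Koornwinder polynomials and duality, \emph{Ann. of Math.} 150 (1999).

\bibitem{Sto} J.~V.~Stokman, Macdonald--Koornwinder polynomials, in \emph{Encyclopedia of Special Functions: The Askey--Bateman Project}, Vol.~2, Cambridge University Press, 2020.

\bibitem{Ter} P.~Terwilliger, Two linear transformations each tridiagonal with respect to an eigenbasis of the other, \emph{Linear Algebra Appl.} 330 (2001).

\bibitem{Zhu} Y.~Zhu, Trivariate $P$- and $Q$-polynomial structures for interior shells of the Grassmann scheme, arXiv:2610.19974.

\end{thebibliography}

\end{document}
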